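\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Homotopy groups inject into shape groups]{The homotopy groups of $m$-dimensional $LC^{m-1}$ spaces and of $LC^{m-1}$ subsets of $(m+1)$-dimensional polyhedra inject into their shape groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\geq 2$, and let $X$ be a locally $(m-1)$-connected separable metric space which has dimension at most $m$ or is a subset of an $(m+1)$-dimensional polyhedron. We show that the natural homomorphism $\varphi:\pi_n(X,x_0)\to\check\pi_n(X,x_0)$ is injective for every $n$. None of the three numerical hypotheses can be relaxed. As a consequence, we determine the singular homology of every compact space of this kind above its dimension. Unless the space is an ANR, this homology is $\Z^\N/\bigoplus_\N\Z$ in the degrees congruent to $1$ modulo $m-1$, and zero in the others.
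\end{abstract}

\maketitle

\section{Introduction}

The homotopy groups of a space which is not locally contractible can seldom be computed directly. Its shape groups, being limits of homotopy groups of polyhedra, are much more accessible. One therefore asks when the natural homomorphism $\varphi:\pi_n(X,x_0)\to\check\pi_n(X,x_0)$ loses no information. For one-dimensional compacta and for planar sets it never loses any: these spaces are aspherical \cite{CF,CCZ}, and $\varphi$ is injective for $n=1$ by theorems of Eda and Kawamura \cite{EK1} and of Fischer and Zastrow \cite{FZ}. Their counterparts in higher dimensions are the locally $(m-1)$-connected spaces of dimension $m$ or in $\R^{m+1}$, such as Menger manifolds, N\"obeling spaces and Sierpi\'nski compacta. These are far from aspherical. Barratt and Milnor \cite{BM} found that even the shrinking wedge $\E_m$ of $m$-spheres has nonzero singular homology in infinitely many degrees. For such spaces $\varphi$ is bijective when $n<m$ \cite{KS}. The degree $n=m$ is studied in \cite{EK2,EK3,B1,AB}, and results on $\E_m$ in degrees $m+1$ and $2m-1$ are obtained in \cite{Ka,B2}.

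This article treats the whole class, in all degrees. The main result, Theorem~\ref{main}, says that $\varphi$ is injective for every $n$ whenever $m\geq2$ and $X$ is a locally $(m-1)$-connected separable metric space which has dimension at most $m$ or lies in an $(m+1)$-dimensional polyhedron. The space need not be compact or simply connected, and it may fail to be locally contractible at every point. For $m=2$, the theorem covers every locally simply connected subset of a $3$-manifold. Example~\ref{sharp} shows that the hypotheses are best possible.

It also turns out that the anomaly of Barratt and Milnor is present, in exactly the same form, in every compact space of this class which is not an ANR. Theorem~\ref{homology} computes the integral singular homology of all these compacta above their dimension, and so characterizes the ANRs among them (Corollary~\ref{ANR}). This may be compared with Eda's theorem \cite{E} that all one-dimensional Peano continua other than the ANRs have the same first homology group.

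We prove more than injectivity: every compact family of loops in $X$ can be reconstructed from its image in a single ANR. As in \cite{FZ}, the problem is first moved to a perforated polyhedron. A loop space splitting, based on a theorem of Ganea \cite{G}, then breaks a family into small pieces, up to a correction which is controlled by families of lower dimension. Repeating this at all scales leads to an infinite concatenation, a device used in the first nontrivial degree in \cite{EK2,B1}. Serre's finiteness theorem shows that one ANR accounts for all of the infinitely many corrections.

Section~\ref{definitions} recalls the shape groups and formulates the reconstruction property. Section~\ref{body} proves the main theorem, using tools which are established independently in Section~\ref{tools}. The homology computation is carried out in the appendix.

\section{The shape homotopy groups}\label{definitions}

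Throughout, $m\geq2$. Polyhedra are locally finite and finite-dimensional, and homology is singular. A space is $LC^k$ if every neighborhood $U$ of a point contains a neighborhood $U'$ of that point such that all maps $S^i\to U'$ with $0\leq i\leq k$ are null-homotopic in $U$. We will often use the Kuratowski--Dugundji theorem \cite[Chapter~V]{Hu}:
\begin{itemize}
\item[(KD)] Let $X$ be $LC^{m-1}$, and let $C$ be closed in a metric space $D$ with $\dim(D\setminus C)\leq m$. Then every map $C\to X$ extends over a neighborhood of $C$. If $X$ is also $(m-1)$-connected, the map extends over $D$.
\end{itemize}
By the same reference, an $LC^k$ compactum of dimension at most $k$ is an ANR.

For a pointed separable metric space $(X,x_0)$, the {\em shape group} $\check\pi_n(X,x_0)$ is the inverse limit of the $n$-th homotopy groups of the nerves of the locally finite open covers of $X$. The canonical maps from $X$ to these nerves induce $\varphi$. Every map from $X$ to an ANR factors, up to pointed homotopy, through a canonical map \cite{MS}. Hence every such map annihilates $\ker\varphi$.

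A {\em family} in $X$ is a map $f:A\to\Omega X$ from a finite CW complex $A$ to the space of loops at some point $x_0\in X$. Homotopies of families need not preserve any point of $A$. Concatenation makes $[A,\Omega X]$ a group. A map $p:X\to Q$ gives a family $pf$ in $Q$, based at $p(x_0)$.

\begin{definition}
A map $g:A\to Y$ is {\em visible} from the family $f:A\to\Omega X$ if there are an ANR $Q$ and maps $p:X\to Q$ and $s:\Omega Q\to Y$ with $g\simeq s\circ pf$. The space $X$ has {\em property $R_d$} if every family in $X$ with $\dim A\leq d$ is visible from itself.
\end{definition}

The map $s$ is not required to respect concatenation.

\begin{remark}\label{rules}
Products of two ANRs are ANRs, and their loop spaces have the homotopy type of CW complexes \cite{Mi}. This gives the following rules.
\begin{itemize}
\item[(V1)] If $g$ is visible from $f$, then so is every composition $h\circ g$. The converse holds when $h$ is a weak homotopy equivalence.
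\item[(V2)] If $g_1$ and $g_2$ are visible from $f$, then so is $(g_1,g_2)$. In particular, products and inverses of visible families are visible.
\item[(V3)] Call $f'$ {\em derived} from $f$ if it arises from $f$ by applying maps of spaces, reversing the loops and conjugating by paths. Whatever is visible from $f'$ is then visible from $f$.
\end{itemize}
Thus ANRs have property $R_d$, and base points may be moved along paths. Moreover, if $\phi:X\to Y$ and $\psi:Y\to X$ satisfy $\psi\phi f=f$, and $Y$ has property $R_d$ with $d\geq\dim A$, then $f$ is visible from itself.
\end{remark}

\begin{lemma}\label{injective}
If $X$ has property $R_{n-1}$, then $\varphi:\pi_n(X,x_0)\to\check\pi_n(X,x_0)$ is injective.
\end{lemma}

\begin{proof}
Represent an element of the kernel by $f:S^{n-1}\to\Omega X$, and write $f\simeq s\circ pf$. Since $pf$ is null-homotopic, so is $f$.
\end{proof}

\section{The main theorem}\label{body}

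\begin{definition}
A separable metric space $X$ is {\em admissible} if it is $LC^{m-1}$ and is a subset of a polyhedron $P$ such that
\begin{equation}\tag{D}
\dim X\leq m\qquad\text{or}\qquad\dim P\leq m+1.
\end{equation}
It is {\em basic} if, in addition, $X$ is compact and $(m-1)$-connected, and $P$ can be chosen compact and contractible.
\end{definition}

Every separable metric space of dimension at most $m$ embeds in a $(2m+1)$-simplex, so the first alternative is a condition on $X$ alone. We begin with the basic spaces.

\begin{theorem}\label{basic}
Every basic space has property $R_d$ for all $d$.
\end{theorem}

The next example shows that there is no room in the hypotheses, either here or in Theorem~\ref{main}.

\begin{example}\label{sharp}
Let $\E_m\subseteq\R^{m+1}$ be the one-point union of a null-sequence of $m$-spheres $\iota_1,\iota_2,\dots$, and let $V_l$ be the union of the first $l$ of them. The infinite sum of Whitehead products $\alpha=\sum_i[\iota_{2i-1},\iota_{2i}]$ has nonzero image in $H_{2m-1}(\E_m)$ \cite{BM}. Let $X$ be the unreduced suspension of $\E_m$. The suspension of $\alpha$ is nonzero in $H_{2m}(X)$, and hence in $\pi_{2m}(X)$. But $X$ is the inverse limit of the suspensions of the $V_l$, and Whitehead products suspend to zero. So $\varphi$ is not injective in degree $2m$.

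This compactum is $LC^{m-1}$, has dimension $m+1$ and lies in $\R^{m+2}$. Thus neither bound in (D) can be raised. For $m\geq3$, the suspension of $\E_{m-1}$ shows that $LC^{m-1}$ cannot be weakened to $LC^{m-2}$. For $m=2$, Griffiths' space \cite[Example~3]{FZ} shows the same.
\end{example}

\begin{remark}
Surjectivity of $\varphi$ cannot be expected. Let $X$ consist of two copies of $\E_m$, with spheres $\iota_i$ and $\iota_j'$, whose wedge points are joined by an arc. Since $\pi_m(\E_m)\cong\Z^\N$ \cite{EK2}, we have $\pi_{2m-1}(X)\cong\pi_{2m-1}(\E_m)^2\oplus(\Z^\N\otimes\Z^\N)$. So for every element in the image of $\varphi$, the coefficients of the products $[\iota_i,\iota_j']$ form a matrix of finite rank. The element $\sum_i[\iota_i,\iota_i']$ of the shape group is therefore not in the image.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{basic}]
We use the notation and results of Section~\ref{tools}, and argue by induction on $d$, for all basic spaces at once. The case $d=0$ is clear, because their loop spaces are path connected. Let $d\geq1$, assume that all basic spaces have property $R_{d-1}$, and fix $A$ with $\dim A\leq d$.

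\begin{claim}
Let $f:A\to\Omega Y$ be a family in a basic space, and let $\delta>0$. Then $f$ is homotopic to a finite product of families, each of which is either visible from $f$ or of the form $\gamma\cdot\psi f'\cdot\gamma^{-1}$. Here $f'$ is a family derived from $f$ in a basic space $Y'$, the map $\psi:Y'\to Y$ has image of diameter less than $\delta$, and $\gamma$ is a path.
\end{claim}

By Lemma~\ref{existence}(b), $Y$ has a good hull $M$ in a compact contractible polyhedron $P$, with a retraction $\psi:M\to Y$ such that $\diam\psi(M_B)<\delta$ for every block $B$ meeting $Y$. For each subcomplex $L\supseteq K$, the space $M_L$ is basic by Lemma~\ref{push}(b). We show, by induction on the size of $L$, that every family $g:A\to\Omega M_L$ is homotopic to a product of families visible from $g$ and of path conjugates of families which are derived from $g$ and lie in spaces $M_{L'\cap B}$, with $L'\supseteq K$ and $B$ a block meeting $Y$.

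If $L=K$, then $M_L$ is a polyhedron and $g$ is visible from itself. Otherwise, write $M_L$ as a split union $X_0\cup X_1$ by Lemma~\ref{splitting}, and move the base point into $X_0\cap X_1$. Both $X_i$ are basic, so they are simply connected and have property $R_{d-1}$. Theorem~\ref{gluing} gives
\[g\simeq j\cdot\rho_1g\cdot(rg)^{-1}\cdot\rho_0g\]
with $j$ visible from $g$. For a union of the first kind, the induction hypothesis applies to the last three factors. For a union of the second kind, $rg$ and $\rho_0g$ lie in polyhedra and so are visible, while $\rho_1g$ lies in $M_{L\cap B}$. If $B$ misses $Y$, this last space is a polyhedron too. This completes the induction on $L$. Taking $L=P$ and $g=f$ and applying $\psi$ proves the Claim.

Now let $f:A\to\Omega X$ be a family in a basic space, with $\diam X\leq1$. By Lemma~\ref{finite}, there is a single family $u=pf:A\to\Omega Q$, with $Q$ an ANR, such that every map visible from $f$ is homotopic to one of the form $s\circ u$.

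We construct a finitely branching rooted tree. A vertex $v$ of depth $k$ will carry a basic space $Y_v$, a family $f_v$ in $Y_v$ derived from $f$, and a map $\psi_v:Y_v\to X$ with $\diam\psi_v(Y_v)\leq2^{-k}$. The root carries $X$, $f$ and the identity. Given $v$, apply the Claim to $f_v$, with $\delta$ so small that $\psi_v$ takes sets of diameter less than $\delta$ to sets of diameter at most $2^{-k-1}$. Each factor $\gamma\cdot\psi f'\cdot\gamma^{-1}$ defines a child $w$ of $v$, with $f_w=f'$ and $\psi_w=\psi_v\psi$. The other factors are visible from $f$ by (V3), so they factor through $u$. Therefore $\psi_vf_v$ is homotopic, through loops in $\psi_v(Y_v)$, to a concatenation of the families $\psi_wf_w$ of the children and of {\em finished} segments. By a finished segment we mean one of the form $s\circ u$, where $s$ maps $\Omega Q$ to a space of paths in $X$ with fixed endpoints. The connecting paths are finished segments with constant $s$.

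Start with $\Phi_0=f$, and make these substitutions one depth at a time. We obtain families $\Phi_k:A\to\Omega X$, each a concatenation of finished segments and of the $\psi_vf_v$ with $v$ of depth $k$. The homotopy from $\Phi_k$ to $\Phi_{k+1}$ is stationary on the finished segments of $\Phi_k$, and its tracks have diameter at most $2^{-k}$. As $X$ is compact, the $\Phi_k$ converge uniformly to a family $\Phi$, and these homotopies combine to give $f\simeq\Phi$.

Define $S_k:\Omega Q\to\Omega X$ by the same concatenation as $\Phi_k$, using the maps $s$ on the finished segments and constant loops on the others. In the uniform metric, $S_k$ is within $2^{-k}$ of $S_{k+1}$, and $S_k\circ u$ is within $2^{-k}$ of $\Phi_k$. So the $S_k$ converge to a map $S$ with $S\circ u=\Phi\simeq f$. Hence $f$ is visible from itself.
\end{proof}

\begin{theorem}\label{main}
Let $m\geq2$, and let $X$ be an $LC^{m-1}$ separable metric space which has dimension at most $m$ or is a subset of an $(m+1)$-dimensional polyhedron. Then $X$ has property $R_d$ for all $d$. In particular, the natural homomorphism $\varphi:\pi_n(X,x_0)\to\check\pi_n(X,x_0)$ is injective for every $n\geq1$ and every $x_0\in X$.
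\end{theorem}

\begin{proof}
Let $f:A\to\Omega X$ be a family, and let $C_0\subseteq X$ be the compact set covered by its loops. The components of $X$ are open, so we may assume that $X$ is connected. Place $X$ in a polyhedron satisfying (D), and choose a connected open neighborhood $U$ of $X$ as in Lemma~\ref{neighborhood}. Then $U$ is itself a polyhedron. Let $\mathcal T$ be a Whitney triangulation of $U\setminus C_0$.

We first find closed subsets $C_0\subseteq C\subseteq E$ of $U$, with $C\subseteq X$ and $\dim(E\setminus C)\leq m$, and a map $\phi:X\to E$ which fixes $C_0$. If $\dim X\leq m$, put $C=C_0$ and $E=C\cup\mathcal T^{(m)}$, and obtain $\phi$ from Lemma~\ref{push}(a). In this case $\dim E\leq m$. Otherwise $\dim U\leq m+1$. Then let $C$ be the union of $C_0$ and the $(m+1)$-simplices of $\mathcal T$ contained in $X$, and again put $E=C\cup\mathcal T^{(m)}$. Each remaining $(m+1)$-simplex $\sigma$ has a point $z\notin X$, and $\sigma\setminus\{z\}$ retracts onto $\partial\sigma\setminus\{z\}$. These retractions and the identity of $X\cap E$ define $\phi$. It is continuous at $C_0$ because the simplices of $\mathcal T$ shrink there.

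By Lemma~\ref{existence}(a), $E$ has a good hull $M\subseteq U$. The sum theorem gives $\dim(M\setminus C)\leq m$, so Lemma~\ref{neighborhood} provides a map $\psi:M\to X$ which fixes $C$.

Let $L\supseteq K$ be any subcomplex with finitely many simplices outside $K$. Then $M_L$ has property $R_d$ for all $d$, by induction on the number of these simplices. Indeed, $M_K=K$ is a polyhedron. For $L\neq K$, Lemma~\ref{splitting} writes $M_L$ as a split union of two spaces which have property $R_d$, either by induction or by Theorem~\ref{basic}, and Theorem~\ref{gluing} applies.

Choose such an $L$ containing $C_0$. Since $M_L$ is a retract of $M$, we have maps $X\to M_L\to X$ which fix $C_0$. By Remark~\ref{rules}, $f$ is visible from itself. The last assertion follows from Lemma~\ref{injective}.
\end{proof}

For basic spaces, such as the Menger compactum of dimension $m$, this has the following algebraic consequences.

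\begin{corollary}
Let $X$ be basic and $n\geq m$. Then $\pi_n(X)$ embeds in a countable product of groups $\pi_n(S^r)$ with $m\leq r\leq n$ and $r\equiv1\pmod{m-1}$. In particular, it is residually finite, its torsion subgroup has finite exponent, and its quotient by that subgroup embeds in $\Z^\N$.
\end{corollary}

\begin{proof}
Write $X$ as the limit of an inverse sequence of compact polyhedra. By Lemma~\ref{wedge}, each projection factors up to homotopy through a finite wedge of $m$-spheres. Now apply Theorem~\ref{main} and Hilton's theorem. Only finitely many different factors occur, and each is finitely generated.
\end{proof}

Property $R_d$ also gives access to singular homology. The next theorem is proved in the appendix.

\begin{theorem}\label{homology}
Let $X$ be a compact admissible space and let $q>\dim X$. If $X$ is not an ANR and $q\equiv1\pmod{m-1}$, then
\[H_q(X;\Z)\cong\Z^\N\Big/\bigoplus_\N\Z.\]
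In all other cases $H_q(X;\Z)=0$.
\end{theorem}

\begin{corollary}\label{ANR}
A compact admissible space is an ANR if and only if its singular homology vanishes above its dimension. \qed
\end{corollary}

\section{Some special properties of hulls and split unions}\label{tools}

\begin{definition}
Let $C$ be a nonempty closed subset of a triangulated metric polyhedron $P$. A {\em Whitney triangulation} of $P\setminus C$ is a locally finite triangulation $\mathcal T$ in which every simplex lies linearly in a simplex of $P$ and has diameter less than its distance from $C$. We call $M=C\cup\mathcal T^{(m)}$ a {\em hull} of $C$ in $P$. For a subcomplex $J$ of $P$, we put $M_J=M\cap J$.
\end{definition}

Whitney triangulations always exist. A hull is closed and contains $P^{(m)}$. If $\dim C\leq m$, then $\dim M\leq m$. The construction is a classical one in extension theory, as is the following lemma.

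\begin{lemma}\label{push}
{\rm(a)} Let $g:D\to P$ be a map from a separable metric space, with $\dim g^{-1}(P\setminus C)\leq m$. Then $g$ can be deformed into $M$, relative to $g^{-1}(M)$, so that each point $g(z)\notin C$ stays in the smallest simplex of $\mathcal T$ containing it.

{\rm(b)} For every subcomplex $J$, the space $M_J$ is $LC^{m-1}$ and the pair $(J,M_J)$ is $m$-connected.
\end{lemma}

\begin{proof}
(a) Treat the simplices $\sigma$ of $\mathcal T$ of dimension greater than $m$ in order of decreasing dimension. Since $\dim g^{-1}(\sigma)\leq m$, the restriction $g^{-1}(\partial\sigma)\to\partial\sigma$ extends over $g^{-1}(\sigma)$. Deform $g$ linearly to this extension. No point moves farther than its distance from $C$, so the resulting homotopy is continuous.

(b) Applying (a) to disks in $J$ shows that the pair is $m$-connected. Away from $C$, the space $M_J$ is locally a polyhedron. Near a point of $C$, a small sphere in $M_J$ of dimension less than $m$ bounds a small disk in $J$, and (a) turns this into a small disk in $M_J$.
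\end{proof}

\begin{lemma}\label{neighborhood}
Let $X$ be an $LC^{m-1}$ subset of a polyhedron $P$, and let $\epsilon>0$. Then $X$ has an open neighborhood $U$ with the following property. If $E\subseteq U$, and $C\subseteq X\cap E$ is nonempty and closed in $E$ with $\dim(E\setminus C)\leq m$, then there is a map $\psi:E\to X$ which fixes $C$ and moves every point less than $\epsilon$.
\end{lemma}

\begin{proof}
Identify $P$ with $P\times\{0\}$, take a Whitney triangulation $\mathcal T$ of $P\times(0,1]$ in $P\times[0,1]$, and put $D=X\cup\mathcal T^{(m)}$. By (KD), there is a retraction $r$ from a neighborhood of $X$ in $D$ onto $X$. Each $x\in X$ has an open neighborhood $U_x$ in $P$ and a number $t_x\in(0,1)$ such that $r(z)$ is defined and $d(r(z),y)<\epsilon$ whenever $y\in U_x$, $z\in D$ and $d(z,y)\leq2t_x$. Let $U=\bigcup U_x$. A partition of unity yields a continuous $\eta:U\to(0,1)$ such that every $y\in U$ lies in some $U_x$ with $\eta(y)\leq t_x$.

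Given $E$ and $C$, put $g(e)=(e,\min\{\eta(e),d(e,C)\})$. Deform $g$ by Lemma~\ref{push}(a) to a map $g':E\to D$. Then $d(g'(e),e)\leq2\eta(e)$, and $\psi=r\circ g'$ is as required.
\end{proof}

The next two lemmas provide the finiteness used in the proof of Theorem~\ref{basic}.

\begin{lemma}\label{wedge}
Every map $p$ from a basic space $X$ to an ANR factors, up to homotopy, through a finite wedge of $m$-spheres.
\end{lemma}

\begin{proof}
Let $M=X\cup\mathcal T^{(m)}$ be a hull in a compact contractible polyhedron $P$ satisfying (D). By (KD), $M$ retracts onto $X$. So $p$ extends over $M$, and then over a neighborhood of $M$ in $P$. Let $N$ be the union of $M$ and the simplices of $\mathcal T$ contained in this neighborhood. Only finitely many simplices are left out, so $N$ is a compact polyhedron. By Lemma~\ref{push}(a), the pair $(P,N)$ is $m$-connected, and hence $N$ is $(m-1)$-connected.

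If $\dim P\leq m+1$, then $\tilde H_*(N)\cong H_{*+1}(P,N)$ is free and concentrated in degree $m$. So $N$ is homotopy equivalent to a finite wedge of $m$-spheres. If $\dim X\leq m$, then $X$ can be deformed in $N$ into the $m$-skeleton of $N$, which is homotopy equivalent to such a wedge.
\end{proof}

Moving the base point along a homotopy only changes the map $s$ in the definition of visibility. So for a basic space, the ANR in that definition can always be taken to be a finite wedge of $m$-spheres.

\begin{lemma}\label{finite}
Let $f:A\to\Omega X$ be a family in a basic space. There is a map $p:X\to Q$ to an ANR such that every map visible from $f$ is homotopic to one of the form $s\circ pf$.
\end{lemma}

\begin{proof}
Let $r\geq2$. The skeleta of $A$ filter the group $[A,\Omega S^r]$, and the successive quotients are subquotients of finite sums of homotopy groups of $S^r$. By Serre's theorem these are finitely generated. So $[A,\Omega S^r]$ is polycyclic, and all its subgroups are finitely generated. It is trivial for $r>\dim A+1$.

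By (V2), the classes visible from $f$ form a subgroup $G_r$ of $[A,\Omega S^r]$. Choose finitely many generators for each nontrivial $G_r$, and let $p$ be the product of the maps to ANRs which make them visible. Then every element of every $G_r$ factors through $pf$.

It remains to show that $p'f$ factors through $pf$ for every map $p':X\to V$ to a finite wedge of $m$-spheres. By Hilton's theorem \cite[Chapter~XI]{W}, there is a weak equivalence $e:\Omega V\to\prod_i\Omega S^{r_i}$. Each coordinate of $e\circ p'f$ lies in some $G_r$, so $e\circ p'f$ factors through $pf$. Since $\Omega Q$ has the homotopy type of a CW complex, this factorization lifts through $e$.
\end{proof}

\begin{definition}
Let $M$ be a hull of $C$ in a connected polyhedron $P$, where $\dim C\leq m$ or $\dim P\leq m+1$. Denote by $K$ the largest subcomplex of $P$ contained in $M$. The hull is {\em good} if the following hold.
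\begin{itemize}
\item[(G1)] There is a collection of finite contractible subcomplexes, called {\em blocks}, such that each simplex of $P$, together with all simplices meeting it, lies in the interior of some block.
\item[(G2)] If $\dim P=m+1$, then for each $(m+1)$-simplex $\sigma$ not in $K$, the elementary cochain $\sigma^*$ is a coboundary in $P$.
\end{itemize}
A path connected space $X$ is a {\em split union} $X_0\cup X_1$ if the $X_i$ are closed, their interiors cover $X$, and $X_0\cap X_1$ is a retract of $X$.
\end{definition}

\begin{lemma}\label{existence}
{\rm(a)} Let $C$ be a nonempty closed subset of a connected polyhedron $P_0$, where $\dim C\leq m$ or $\dim P_0\leq m+1$. Then $C$ has a good hull in a connected subpolyhedron $P$ of $P_0$. If $P_0$ is compact, the blocks can be made arbitrarily small. If $P_0$ is contractible, we can take $P=P_0$.

{\rm(b)} Let $X$ be compact, connected and admissible, and let $\delta>0$. Then $X$ has a good hull $M$ in a compact polyhedron $P$, with a retraction $\psi:M\to X$ such that $\diam\psi(M_B)<\delta$ for every block $B$ meeting $X$. If $X$ is basic, $P$ can be chosen contractible.
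\end{lemma}

\begin{proof}
(a) If $P_0$ is contractible or $\dim P_0\neq m+1$, put $P=P_0$; then (G2) is automatic. Otherwise, in each $(m+1)$-simplex not contained in $C$, choose a small $(m+1)$-simplex which lies in its interior and misses $C$. Remove the interiors of these small simplices to obtain $P$. In any triangulation subdividing the perforated simplices, an $(m+1)$-simplex $\sigma\not\subseteq C$ lies in a perforated simplex. There it is joined to the hole by a chain of adjacent $(m+1)$-simplices. With suitable signs, the $m$-faces crossed by this chain form a cochain with coboundary $\sigma^*$. This gives (G2).

For (G1), take as blocks the closed vertex stars of such a triangulation, as fine as desired. Then subdivide barycentrically a sufficient number of times, which depends only on $\dim P$.

(b) Choose $U$ by Lemma~\ref{neighborhood} with $\epsilon=\delta/3$, and a compact connected polyhedral neighborhood $N\subseteq U$ of $X$. Apply (a) in $N$, with blocks of diameter less than $\delta/3$, and obtain $\psi$ from Lemma~\ref{neighborhood}. If $X$ is basic, apply (a) in the contractible polyhedron instead, with blocks so small that, in addition, those meeting $X$ lie in $N$. Define $\psi$ on $M\cap N$ by Lemma~\ref{neighborhood}, and extend it over $M$ by (KD).
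\end{proof}

\begin{lemma}\label{splitting}
Let $M$ be a good hull, and let $L\supseteq K$ be a subcomplex. Then $M_L$ is a retract of $M$. For every block $B$, the space $M_{L\cap B}$ is basic and $M_B$ is a retract of $M$. If $L\neq K$ has only finitely many simplices outside $K$, then $M_L$ is a split union $X_0\cup X_1$ of one of two kinds:
\begin{itemize}
\item[(i)] each of $X_0$, $X_1$ and $X_0\cap X_1$ has the form $M_{L'}$ with $K\subseteq L'\subsetneq L$;
\item[(ii)] $X_0=K$ and $X_1=M_{L\cap B}$ for some block $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $L$ contains $P^{(m)}$, Lemma~\ref{push}(b) shows that $M_L$ is path connected, and that $M_{L\cap J}$ is $(m-1)$-connected and $LC^{m-1}$ for every contractible subcomplex $J$. In particular, $M_{L\cap B}$ is basic.

We construct a retraction $M\to M_L$ over the simplices $\sigma$ not in $L$, in order of increasing dimension, sending $M_\sigma$ into $M_{L\cap\sigma}$. If $\dim M\leq m$, each step is possible by (KD). If $\dim P\leq m+1$, then $\sigma$ is an $(m+1)$-simplex, and we project radially onto $\partial\sigma$ from a point of $\sigma\setminus M$.

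Next we show that $K$ retracts onto the $(m-1)$-connected complex $K\cap B$. This is clear if $\dim K\leq m$. Otherwise $\dim P=m+1$. The only obstruction is then the coboundary, in $H^{m+1}(K,K\cap B;\pi)$, of the fundamental class of $K\cap B$, where $\pi=H_m(K\cap B)\cong H_{m+1}(B,K\cap B)$ is free of finite rank. So it suffices to show that $H^m(K;\Z)\to H^m(K\cap B;\Z)$ is onto. Let $c$ be an $m$-cocycle on $K\cap B$, regarded as a cochain on $B$. Its coboundary in $B$ is a combination of cochains $\sigma^*$ with $\sigma\notin K$. By (G2), this combination is the coboundary in $P$ of some cochain $b$. Then $b$ is a cocycle on $K$, and $b-c$ is a cocycle, hence a coboundary, on $B$. So $b$ restricts to the class of $c$, as required. It follows that $M_{K\cup B}=K\cup M_B$, and therefore $M$, retracts onto $M_B$.

Finally, consider the maximal simplices of $L$ which are not in $K$. Suppose that two of them, $\sigma_0$ and $\sigma_1$, are disjoint. Let $L_i$ be $L$ with the open simplex $\sigma_{1-i}$ removed. Then $M_L=M_{L_0}\cup M_{L_1}$ is a split union of kind (i). If instead these simplices meet pairwise, then by (G1) their union lies in the interior of a block $B$. The interiors of $K$ and $M_{L\cap B}$ in $M_L$ then cover $M_L$. The intersection of these two sets is $K\cap B$, and we have retractions $M_L\to K\to K\cap B$. This is a split union of kind (ii).
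\end{proof}

The last tool is the homotopy-theoretic core of the argument. The drop from $d$ to $d-1$ in its second alternative drives the induction in Theorem~\ref{basic}, and it is the main reason for assuming $m\geq2$.

\begin{theorem}\label{gluing}
Let $X=X_0\cup X_1$ be a split union, with retraction $r:X\to W=X_0\cap X_1$. Let $\rho_i:X\to X_i$ be the retraction which agrees with $r$ on $X_{1-i}$. Assume that $X_0$ and $X_1$ have property $R_d$, or that $d\geq1$ and they are simply connected and have property $R_{d-1}$. Then for every family $f:A\to\Omega X$, based in $W$ and with $\dim A\leq d$, the family
\[j=f\cdot(\rho_0f)^{-1}\cdot rf\cdot(\rho_1f)^{-1}\]
is visible from $f$. In particular, if $X_0$ and $X_1$ have property $R_d$, then so does $X$.
\end{theorem}

\begin{proof}
By (V1), we may perform all homotopy-theoretic constructions on functorial CW approximations. By excision, $X$ is the homotopy pushout of $X_0\leftarrow W\to X_1$.

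Let $F$, $F_0$ and $F_1$ be the homotopy fibers of $r$ on $X$, $X_0$ and $X_1$. Let $T$ be the homotopy fiber of $(\rho_0,\rho_1):F\to F_0\times F_1$, and let $\kappa$ be the composition $T\to F\to X$. By Mather's cube theorem \cite{Ma}, $F\simeq F_0\vee F_1$, and $(\rho_0,\rho_1)$ corresponds to the inclusion of the wedge in the product. Ganea's theorem \cite{G} then gives
\[T\simeq\Sigma(\Omega F_0\wedge\Omega F_1).\]
These equivalences are natural for maps of homotopy pushouts which commute with the retractions. The maps $r$ and $(\rho_0,\rho_1)$ have sections after looping, so the looped fibrations split as products. Consequently, the maps $\Omega F_i\to\Omega X_i$, $\Omega F\to\Omega X$ and $\Omega T\to\Omega F$ have left homotopy inverses. Hence so does $\Omega\kappa$.

Since $\rho_0\rho_1=\rho_1\rho_0=r$, the families $\rho_0j$, $\rho_1j$ and $rj$ are null-homotopic. So $j$ lifts to $\Omega F$. The images of this lift in $\Omega F_0$ and $\Omega F_1$ are null-homotopic, because of the left inverses. Therefore $j\simeq\kappa\tilde\jmath$ for some $\tilde\jmath:A\to\Omega T$.

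The adjoint of $\tilde\jmath$ is defined on the finite complex $\Sigma(A_+)$, of dimension at most $d+1$. By cellular approximation, we may assume that it maps into $\Sigma(A_0\wedge A_1)$, where $A_i$ is a finite subcomplex of dimension at most $d$ of a CW model of $\Omega F_i$. If $X_0$ and $X_1$ are simply connected, then so are $W$, $F_0$ and $F_1$. In that case we can choose models with a single vertex. The cells of the suspended smash product, other than the base point, then have dimensions $1+a+b$ with $a,b\geq1$, and so we can take $\dim A_i\leq d-1$. In both cases, the hypothesis applies to the families $b_i:A_i\to\Omega F_i\to\Omega X_i$. It gives maps $p_i:X_i\to Q_i$ to connected ANRs, and $s_i:\Omega Q_i\to\Omega X_i$, with $s_i\circ p_ib_i\simeq b_i$.

We now map the whole union to a union of ANRs. Put $Q=Q_0\times Q_1$ and $h=(p_0\rho_0,p_1\rho_1):X\to Q$. In $Q^3$, consider
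\[Z_0=\{(a,b,c)\mid b=c\},\qquad Z_1=\{(a,b,c)\mid a=b\},\qquad Z=Z_0\cup Z_1.\]
The closed sets $Z_0$, $Z_1$ and $Z_0\cap Z_1$ are ANRs. So $Z$ is an ANR and is their homotopy pushout. It retracts onto $Z_0\cap Z_1$ by $(a,b,c)\mapsto(b,b,b)$. The map
\[p=(h\rho_0,\,hr,\,h\rho_1):X\to Z\]
sends $X_i$ into $Z_i$ and commutes with the retractions. Moreover, $p_i$ is the composition of $p|_{X_i}$ with a coordinate projection $Z_i\to Q_i$. Define $F_i'$ and $\kappa':T'\to Z$ for $Z$ as we did for $X$, and let $p_T:T\to T'$ be induced by $p$.

Let $t_i$ be the composition
\[\Omega F_i'\to\Omega Z_i\to\Omega Q_i\xrightarrow{\,s_i\,}\Omega X_i\to\Omega F_i,\]
in which the last map is a left inverse as above. Then $A_i\to\Omega F_i\to\Omega F_i'\xrightarrow{t_i}\Omega F_i$ is homotopic to the inclusion. Since the target is a loop space, $t_i$ and this homotopy may be taken to be pointed. Thus $t=\Sigma(t_0\wedge t_1):T'\to T$ satisfies $tp_T\tilde\jmath\simeq\tilde\jmath$. If $\lambda$ is a left homotopy inverse of $\Omega\kappa'$, then $p_T\tilde\jmath\simeq\lambda\circ\kappa'p_T\tilde\jmath\simeq\lambda\circ pj$. Altogether,
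\[j\simeq\Omega(\kappa t)\circ\lambda\circ pj.\]
But $pj$ is a product of four families in the ANR $Z$, each derived from $f$. So $pj$, and hence $j$, is visible from $f$.

If $X_0$ and $X_1$ have property $R_d$, then $\rho_0f$, $\rho_1f$ and $rf=r\rho_0f$ are visible from $f$ as well. Therefore so is $f\simeq j\cdot\rho_1f\cdot(rf)^{-1}\cdot\rho_0f$.
\end{proof}

\section*{Appendix}

Here we prove Theorem~\ref{homology}. Write $D=\Z^\N/\bigoplus_\N\Z$, and let $\mathfrak c$ be the cardinality of the continuum. The space $X$ has finitely many components, $D\oplus D\cong D$, and the homology of an ANR vanishes above its dimension. So we may assume that $X$ is connected and is not an ANR. Then $\dim X\geq m$, and hence $q>m$.

\setcounter{step}{-1}

\begin{step}\label{reduce}
{\sl For every $\delta>0$, there are finitely many maps $Y_i\to X$ from basic spaces, with images of diameter less than $\delta$, such that $\bigoplus H_q(Y_i)\to H_q(X)$ is split surjective.}

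For a split union $X_0\cup X_1$, the Mayer--Vietoris sequence breaks into short exact sequences. The surjection $H_q(X_0)\oplus H_q(X_1)\to H_q(X_0\cup X_1)$ has the section $z\mapsto(\rho_{0*}z,\rho_{1*}z-r_*z)$. Take $M$ and $\psi$ from Lemma~\ref{existence}(b). Since $\dim K<q$, induction on $L$ by Lemma~\ref{splitting} gives a split surjection onto $H_q(M)$ from a finite sum of groups $H_q(M_{L\cap B})$. If $B$ misses $X$, then $M_{L\cap B}$ is a polyhedron of dimension at most $m$ and can be omitted. Now compose with $\psi$.
\end{step}

\begin{step}\label{bar}
{\sl Let $Y$ be basic. With coefficients in $\Z$ or in a field, the homology suspension identifies $\tilde H_{*+1}(Y)$ with the indecomposables of the algebra $H_*(\Omega Y)$. The group $H_q(Y;\Z)$ is torsion-free, consists of spherical classes, and vanishes unless $q\equiv1\pmod{m-1}$.}

Any finite set of homology classes of $\Omega Y$ is carried by a family. By Theorem~\ref{basic} and Lemma~\ref{wedge}, there are therefore a finite wedge $V$ of $m$-spheres and maps $p:Y\to V$ and $s:\Omega V\to\Omega Y$ such that $s_*(\Omega p)_*$ fixes these classes. The algebra $H_*(\Omega V)$ is a tensor algebra on generators of degree $m-1$ \cite[Chapter~VII]{W}. Hence $\Lambda=H_*(\Omega Y;\Z)$ is torsion-free and is concentrated in degrees divisible by $m-1$.

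Let $\F$ be a field. The connected Hopf algebra $\Lambda\otimes\F=H_*(\Omega Y;\F)$ is the directed union of its finitely generated Hopf subalgebras $\Gamma$. Given $\Gamma$ and $t$, we can choose $p$ so that $(\Omega p)_*$ is injective on $\Gamma$ in degrees at most $t$. The image $\Gamma'$ of $\Gamma$ is a Hopf subalgebra of $H_*(\Omega V;\F)$, which is therefore a free $\Gamma'$-module \cite[Theorem~4.4]{MM}. Over a tensor algebra, $\F$ has a free resolution of length one. So $\operatorname{Tor}^{\Gamma'}_i(\F,\F)=0$ for $i\geq2$. The bar complexes of $\Gamma$ and $\Gamma'$ agree in internal degrees at most $t$. Letting $t$ and $\Gamma$ grow, we find that $\operatorname{Tor}_i^{\Lambda\otimes\F}(\F,\F)=0$ for $i\geq2$.

The bar complex of $\Lambda$ consists of torsion-free groups. By the universal coefficient theorem, its homology is torsion-free in degree $1$ and zero in degrees $i\geq2$. So the bar spectral sequence $\operatorname{Tor}^{H_*(\Omega Y)}\Rightarrow H_*(Y)$ \cite{Mc} collapses, over $\Z$ as well as over $\F$. This proves all the assertions except the one about spherical classes. For that, note that every class of $H_q(Y;\Z)$ comes from a map $\Sigma\Omega V\to\Sigma\Omega Y\to Y$, and that $\Sigma\Omega V$ is homotopy equivalent to a wedge of spheres \cite[Chapter~VII]{W}.

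By Step~\ref{reduce}, $H_q(X)$ is torsion-free and vanishes unless $q=k(m-1)+1$, where necessarily $k\geq2$. From now on, $q$ has this form.
\end{step}

\begin{step}\label{cotorsion}
{\sl The group $H_q(X)$ is cotorsion.}

The argument is modelled on that of Herfort and Hojka \cite{HH} for $H_1$. To prove that $\operatorname{Ext}(\mathbb Q,H_q(X))=0$, we must solve the system $x_i=a_i+(i+1)x_{i+1}$, $i\geq0$, for arbitrary $a_i\in H_q(X)$. By Steps~\ref{reduce} and~\ref{bar}, $a_i$ is a sum of classes of spheres of diameter less than $2^{-i}$.

Choose a surjective path $\gamma:[0,1]\to X$. Assign each of these spheres to a dyadic interval $v$ of length $2^{-i}$ such that $\gamma(v)$ meets it, and join the spheres assigned to $v$ along $\gamma|_v$. We obtain maps $\alpha_v:S^q\to X$, based at $\gamma(\min v)$ and lying within $2^{-i}$ of $\gamma(v)$, whose classes add up to $a_i$. Let $v'$ and $v''$ be the left and right halves of $v$, and consider the recursion
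\[\xi_v=\alpha_v+(i+1)\big(\xi_{v'}+\gamma|_{v'}\cdot\xi_{v''}\big),\]
where the dot denotes change of base point along a path. Expand it repeatedly, putting constant maps in the places not yet expanded. Everything which is ever substituted for $\xi_v$ lies within $2^{-i}$ of $\gamma(v)$. So the expansions converge uniformly to maps $\xi_v:S^q\to X$ satisfying the recursion. Let $x_i$ be the sum of the classes of the $\xi_v$ with $v$ of length $2^{-i}$. This solves the system.
\end{step}

\begin{step}\label{spheres}
{\sl There are a basic space $Y$ and maps $G:\E_m\to X$, $\rho:X\to Y$ and $p_l:Y\to V_l$ such that, for every $l$, the map $p_l\rho G$ is homotopic to the projection $\E_m\to V_l$.}

If $X$ were $LC^m$, it would be an ANR. This was recalled in Section~\ref{definitions} when $\dim X\leq m$, and it follows from (KD), with $m+1$ in place of $m$, when $X$ lies in an $(m+1)$-dimensional polyhedron. So there are a point $x$, a number $\epsilon>0$, and $m$-spheres arbitrarily close to $x$ which are not null-homotopic in the $\epsilon$-ball about $x$.

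For $\delta<\epsilon$, take $M$ and $\psi$ from Lemma~\ref{existence}(b), a block $B$ with $x$ in its interior, and a retraction $\rho:M\to M_B$. One of our spheres, $g$, lies in $X\cap B$. It is essential in $M_B$, because $\psi(M_B)$ lies within $\delta$ of $x$. Theorem~\ref{basic} and Lemma~\ref{wedge} give a map $p:M_B\to V$ to a finite wedge of $m$-spheres, and a homomorphism $s_\#:\pi_m(V)\to\pi_m(M_B)$ with $s_\#p_\#g=g$. Write $p_\#g=av$ with $a\geq1$ and $v$ primitive. Represent $s_\#v$ by a map $h$ based at $x$, and choose $c:V\to S^m$ of degree $1$ on $v$. Put $g'=\psi h$ and $c'=cp\rho|_X$. Since $ah\simeq g$, and both $\psi$ and $\rho$ fix the image of $g$, we have $a\deg(c'g')=\deg(cpg)=a$. Thus $g'$ lies within $\delta$ of $x$, and $c':X\to S^m$ has degree $1$ on it.

Repeating this, choose spheres $g_i$ based at $x$ and converging to $x$, and maps $c_i:X\to S^m$, such that $\deg(c_ig_i)=1$ and $\deg(c_ig_j)=0$ for $j>i$. Fix one choice of $M$, $\psi$, $B$ and $\rho$ as above, and put $Y=M_B$. We may assume that all $g_i$ lie in $X\cap B$. Together they define $G$. By Lemma~\ref{wedge}, the maps $c_1\psi,\dots,c_l\psi$ on $Y$ factor up to homotopy through a common wedge of $m$-spheres. The matrix $(\deg c_ig_j)_{i,j\leq l}$ is invertible over $\Z$. So we can map this wedge to $V_l$ in such a way that the resulting $p_l:Y\to V_l$ sends the class of $g_j$ to $\iota_j$ for $j\leq l$, and to zero for $j>l$. This determines the homotopy class of $p_l\rho G$, because every map $\E_m\to V_l$ factors up to homotopy through a finite subwedge.
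\end{step}

\begin{step}
{\sl We show that $H_q(X)\cong D$.}

Divide the spheres of $\E_m$ into consecutive batches of $k$, and let $\ell_i$ be the iterated Whitehead product of the $i$-th batch, as in \cite{BM}. The $\ell_i$ define a map $\E_q\to\E_m$. Since $\pi_q(\E_q)\cong\Z^\N$ \cite{EK2}, composing with $G$ gives a homomorphism $\Theta:\Z^\N\to H_q(X)$. Whitehead products vanish in homology, so $\Theta$ factors through $D$.

Suppose that $\Theta(\lambda)$ vanishes in $H_q(X;\F)$ for a field $\F$. We claim that almost all $\lambda_i$ vanish in $\F$. Let $z\in H_{q-1}(\Omega Y;\F)$ be the Hurewicz image of the adjoint of $\rho G\sum\lambda_i\ell_i$. Its homology suspension is zero. By Step~\ref{bar}, $z$ is a sum of finitely many, say $\mu$, products of two homogeneous classes of positive degree. The map $p_{kl}$ takes $z$ to
\[\sum_{i\leq l}\pm\lambda_i\,[y_{i,1},[y_{i,2},\dots,[y_{i,k-1},y_{i,k}]\dots]]\]
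in the tensor algebra on the generators $y_{i,t}$, where $i\leq l$ and $t\leq k$. Regard the coefficient of $y_{i_1,1}y_{i_2,2}\cdots y_{i_k,k}$ as a function of $(i_1,\dots,i_k)$. It is a diagonal tensor with entries $\pm\lambda_i$. It is also a sum of $\mu$ products of two functions of complementary nonempty sets of variables. By Naslund's lemma on partition rank \cite{N}, a diagonal tensor with such a representation has at most $\mu$ nonzero entries. Since $l$ is arbitrary, the claim follows.

Taking $\F=\mathbb Q$ shows that $D$ embeds in $H_q(X)$. Taking $\F=\Z/p$ shows that $D/pD$ embeds in $H_q(X)/pH_q(X)$ for every prime $p$. A torsion-free cotorsion group is determined by the rank of its maximal divisible subgroup and the dimensions of its reductions modulo the primes. The group $D$ is torsion-free and cotorsion, and for $D$ all these invariants equal $\mathfrak c$ \cite[\S\S40, 42, 54]{Fu}. Since $H_q(X)$ has cardinality at most $\mathfrak c$, it has the same invariants. By Steps~\ref{bar} and~\ref{cotorsion}, $H_q(X)\cong D$. \qed
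\end{step}

\end{document}
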